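\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newenvironment{proof}{\noindent{\bf Proof}~}{\hfill\rule{1mm}{3mm}\medskip}

\makeatletter
\renewcommand{\section}{\@startsection{section}{1}{0pt}%
{-3.5ex plus -1ex minus -.2ex}{2.3ex plus .2ex}{\normalfont\Large}}
\renewcommand{\subsection}{\@startsection{subsection}{2}{0pt}%
{-3.0ex plus -1ex minus -.2ex}{-1.5ex plus .2ex}{\normalfont\normalsize\bf}}
\makeatother

\def\Uset{{\mathbb U}}
\def\Zset{{\mathbb Z}}
\def\Ascr{{\cal A}}
\def\Cscr{{\cal C}}
\def\Escr{{\cal E}}
\def\Fscr{{\cal F}}
\def\Hscr{{\cal H}}
\def\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

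\begin{document}

\title{On the flux phase problem for planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The flux phase problem of Lieb and Loss asks for the phases on the edges of a
planar graph that minimize the sum of the negative eigenvalues of its hopping
matrix. We prove that this problem is NP-hard. This holds for induced subgraphs
of the square lattice and of the hexagonal lattice with all amplitudes equal
to~1, for complex as well as real phases, and with an additive error
$N^{1-\eps}$ allowed, where $N$ is the number of vertices. Consequently, the
ground state energy of Kitaev's honeycomb model with vacancies is NP-hard to
approximate. We also construct 3-connected cubic bipartite planar graphs with
unit amplitudes on which the canonical flux misses the optimum by an amount
proportional to $N$.
\medskip

\emph{MSC-class}: 05C50, 68Q17, 82B20
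\end{abstract}

\section{Introduction} \label{sec:intr}

A magnetic field can lower the energy of a system of fermions hopping on a
lattice, and it is natural to look for the field that lowers it most. Lieb and
Loss~\cite{LL} gave this question the following form. One is given a planar
graph with positive amplitudes $t_e$ on the edges. A choice of phases turns the
weighted adjacency matrix into a Hermitian matrix $T$. The \emph{flux phase
problem} is to choose the phases so that the sum of the negative eigenvalues of
$T$, which is the ground state energy at half filling, is as small as possible.

For a bipartite graph there is a distinguished candidate, the \emph{canonical
flux}: it equals $\pi$ through the faces of length divisible by~4, and $0$
through the other faces. Lieb and Loss proved that it always maximizes $|\det
T|$. For the energy they obtained a partial solution: the canonical flux is
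optimal for rings, trees of rings and ladders, but not for all weighted planar
graphs. Lieb~\cite{lieb} then proved its optimality for periodic lattices with
enough reflection symmetries; see also~\cite{MN}. His theorem identifies the
ground state in Kitaev's honeycomb model~\cite{kit}, whose solution reduces to
the flux phase problem with phases $\pm1$.

Without symmetry the problem has been studied mostly by numerical methods. In
Kitaev's model with vacancies, a vacancy was found to bind a flux~\cite{WCM}.
For trivalent planar lattices with equal couplings, Cassella, d'Ornellas,
Hodson, Natori and Knolle~\cite{CDH} conjectured, on the basis of experiments
with random lattices, that the canonical rule continues to give the ground
state.

Our main result (Theorem~\ref{tm:main}) settles the general planar problem in
the negative, in the sense of complexity theory. Unless ${\rm P}={\rm NP}$, no
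efficiently computable rule gives the optimal flux, or even a flux whose energy
is within $N^{1-\eps}$ of the optimum. This is so already when all amplitudes
are equal and the graph is obtained from the square or hexagonal lattice by
deleting vertices. In particular, the exact solvability of Kitaev's model does
not make its ground state energy tractable once vacancies are present
(Corollary~\ref{cor:kitaev}). Hardness theorems are known for planar Ising
models in a field~\cite{bar} and for general two-dimensional quantum spin
systems~\cite{OT}; they do not apply here, since neither fields nor
interactions are at our disposal. A second result (Theorem~\ref{tm:cubic}) is
unconditional: the conjecture on trivalent lattices, read as a statement about
all such lattices, is false.

Both proofs use the classical expansion of a determinant over superpositions of
two matchings, in which each cycle carries a factor depending on the flux
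through it. The main obstacle to a hardness proof is planarity. Each face has
its own flux, so the preferences of the faces never conflict with each other.
We overcome this by interference. When two routes meet at a vertex, we add
parallel connections along which a particle could turn from one route to the
other. Optimal phases make these connections cancel the turning amplitude, up to
a correction that we control, and the two routes then pass through each other.
\smallskip

Section~\ref{sec:prelim} fixes notation and recalls the expansion. The cubic
counterexamples are built in Section~\ref{sec:cubic}.
Section~\ref{sec:squares} encodes a satisfiability problem by the 4-cycles of a
nonplanar graph, and Section~\ref{sec:cross} removes the crossings at the price
of introducing unequal amplitudes. Section~\ref{sec:main} states a theorem that
simulates such amplitudes inside a lattice and derives the main result.
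Section~\ref{sec:concl} discusses the sharpness of the error bound and a case
that remains open. The simulation theorem is proved in the Appendix.

\section{Preliminaries} \label{sec:prelim}

\subsection{Phases and energy.}
All graphs on which we put phases are finite, simple and bipartite, with
\emph{white} and \emph{black} vertices. Amplitudes are equal to~1 unless they
are specified. The symbol $\Uset$ denotes either the group $U(1)$ of complex
numbers of modulus~1 or its subgroup $\{1,-1\}$; our statements hold for both.

A \emph{phase function} on $G=(V,E)$ is a map $u:E\to\Uset$. Let $M=M_G(u)$ be
the matrix with white rows and black columns that has the entry $t_eu_e$ at each
edge $e$ and zeros elsewhere. Put
 $$
 T=\begin{pmatrix}0&M\\ M^\ast&0\end{pmatrix},\qquad
 K=\begin{pmatrix}0&M\\ -M^\ast&0\end{pmatrix}.
 $$
The sum of the negative eigenvalues of $T$ is $-\Escr_G(u)$, where
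 $$
 \Escr_G(u):=\tr\sqrt{MM^\ast}=\tfrac12\tr|T|.
 $$
Thus the flux phase problem is to find $\Escr_G^\ast:=\max_u\Escr_G(u)$ and a
phase function attaining it. Multiplying rows and columns of $M$ by elements of
$\Uset$ is called a \emph{gauge transformation}; it preserves $\Escr_G$. We
write $\|X\|$ for the Frobenius norm of a matrix $X$.

\subsection{Canonical phases.}
The \emph{holonomy} $\hol(C)$ of an oriented cycle $C$ is the product of $u_e$
over the edges traversed from white to black and of $\bar u_e$ over the other
edges of $C$. The number
 $$
 \chi(C):=(-1)^{|C|/2-1}\re\hol(C)
 $$
does not depend on the orientation.
\medskip

\noindent\textbf{Definition.} A phase function on a 2-connected plane graph is
\emph{canonical} if $\chi(C)=1$ for the boundary $C$ of every bounded face.
\medskip

A canonical phase function exists, can be taken real, and is unique up to gauge.
It satisfies Kasteleyn's parity rule~\cite{kast,LL}: if a cycle $C$ encloses
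$\nu$ vertices, then
 \begin{equation} \label{eq:kast}
 \chi(C)=(-1)^{\nu}.
 \end{equation}
Indeed, if $C$ encloses $a$ edges and $b$ faces, then multiplying the holonomies
of these faces gives $\hol(C)=(-1)^{|C|/2+a-b}$, and $a-b=\nu-1$ by Euler's
formula.

\subsection{Determinants and matchings.}
Since $\int_0^\infty\log(1+\sigma^2/x^2)\,dx=\pi\sigma$ for $\sigma\ge0$, we have
the Coulson type formula
 \begin{equation} \label{eq:integral}
 \Escr_G(u)=\frac1\pi\int_0^\infty\log Z_u(x)\,dx,
 \end{equation}
where $Z_u(x):=\det(I+K/x)=\det(I+MM^\ast/x^2)$.

For positive vertex weights $w$, let $\mu_w(G)$ be the sum, over all matchings
of $G$, of the product of the weights of the uncovered vertices. If all
amplitudes are~1, then
 \begin{equation} \label{eq:expand}
 \det(\diag(w)+K)=\sum\nolimits_{\Cscr}\mu_w(G-\Cscr)
     \prod\nolimits_{C\in\Cscr}2\chi(C).
 \end{equation}
Here $\Cscr$ ranges over the (possibly empty) sets of vertex-disjoint cycles,
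and $G-\Cscr$ is obtained by deleting their vertices. To see this, note that a
term of the determinant is a superposition of two matchings covering the same
vertices, one directed from white to black and the other from black to white. A
common edge contributes~1. A cycle $C$ contributes $(-1)^{|C|/2-1}\hol(C)$, and
exchanging the two matchings along $C$ conjugates this factor.

\subsection{The source of hardness.} \label{ssec:sat}
By a \emph{formula} we mean a system of $n$ variables and $n$ clauses in which
each clause is a set of three variables, each variable belongs to three clauses,
and the variable--clause incidence graph is planar. It is \emph{satisfiable} if
some set of variables meets every clause exactly once. Moore and
Robson~\cite{MR} proved that deciding this is NP-complete (the problem is known
as Cubic Planar Monotone 1-in-3 SAT). We always assume that $n$ is sufficiently
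large.

\section{Failure of the canonical rule on cubic graphs} \label{sec:cubic}

By~\eqref{eq:kast}, a cycle enclosing an odd number of vertices
enters~\eqref{eq:expand} with an unfavourable sign when the phases are
canonical. We arrange that such a cycle has no short competitors.

\begin{theorem} \label{tm:cubic}
There are a constant $c>0$ and arbitrarily large 3-connected cubic bipartite
planar graphs $G=(V,E)$ such that, with unit amplitudes, the canonical phase
function $u$ and some real phase function $u'$ satisfy
$\Escr_G(u')\ge\Escr_G(u)+c|V|$.
\end{theorem}

\begin{proof}
A cube with one vertex deleted consists of a hexagon and a center joined to
three alternate vertices of the hexagon. To \emph{expand} a vertex $y$ of a cubic
plane graph is to replace it by this graph, attaching the three former edges of
$y$ to the other three vertices of the hexagon. This is the usual vertex gluing
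with a cube. It preserves the class of 3-connected cubic bipartite plane graphs
and adds six vertices.

Take the prism over a cycle of length $4r$ and choose $r$ vertices at pairwise
distances at least~4. Expand each of them, and call the resulting $r$ hexagons
\emph{marked}. Then expand the center of each marked hexagon. Six edges, called
\emph{legs}, leave each marked hexagon, and the far ends of all $6r$ legs are
distinct and lie outside the marked hexagons. For each leg $e$, expand its
current far end $d$ times in succession, where $d$ is a constant chosen below.
Let $Y_e$ be the subgraph that has replaced the original far end, and let $G$ be
the final graph. It has $O(dr)$ vertices. Every marked hexagon $C$ has an odd
number of vertices on each side, so $\chi(C)=-1$ for a real canonical $u$. Define
$u'$ by changing the sign of one edge in each marked hexagon.

Let $G'$ be the subgraph formed by the marked hexagons, the legs and the graphs
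$Y_e$. It has $r$ components, and the legs are bridges in it. Consider the
component containing $C$, and take the Schur complement of $xI+K$ with respect to
its six blocks $Y_e$. The result is $\diag(w)+K_C$, where $w_v-x$ is a diagonal
entry of $x(x^2I+T_{Y_e}^2)^{-1}$ for the leg $e$ at $v$. Thus $x<w_v\le x+1/x$.
By~\eqref{eq:expand}, the ratio $Z_{u'}/Z_u$ for this component equals
 $$
 \frac{\mu_w(C)+2}{\mu_w(C)-2}>1 .
 $$
A hexagon has 18 matchings, so $\mu_w(C)\le18(5/2)^6<5000$ for $1\le x\le2$.
Now~\eqref{eq:integral} gives
 \begin{equation} \label{eq:gain}
 \Escr_{G'}(u')-\Escr_{G'}(u)\ge\frac r\pi\log\Big(1+\frac4{5000}\Big)
 >2\cdot10^{-4}\,r.
 \end{equation}

It remains to pass from $G'$ to $G$. Choose a real polynomial $P$ such that
$\psi(t):=|t|-P(t)$ satisfies $\int_{-3}^3|\psi'|\le 5\cdot10^{-5}$, and put
$d:=\deg P$. The difference $\tr P(T(u'))-\tr P(T(u))$ involves only closed walks
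of length at most $d$ that use an edge of a marked hexagon. Such walks stay in
$G'$: the successive expansions create $d$ nested edge cuts that pairwise share
only $e$, and a walk entering $Y_e$ by $e$ must cross all of them to leave by
another edge. So this difference is the same for $G$ and $G'$.

In either graph the spectra lie in $[-3,3]$ and $T(u')-T(u)$ has rank $2r$. Hence
the eigenvalue counting functions of the two matrices differ by at most $2r$, and
integration by parts gives $|\tr\psi(T(u'))-\tr\psi(T(u))|\le10^{-4}r$. Since
$\Escr=\frac12\tr|T|$, the gains in $G$ and $G'$ differ by at most $10^{-4}r$.
By~\eqref{eq:gain}, the gain in $G$ is at least $10^{-4}r$.
\end{proof}

\noindent\underline{\em Remark 1.} These graphs are 3-edge-colorable, so Kitaev's
model is defined on them. Because of the parity constraint~\cite{PCL}, the lowest
energy in the sector of a real phase function $u$ is either $-\Escr_G(u)$ or
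$-\Escr_G(u)+2\sigma$, where $\sigma\le3$ is the least singular value of $M$.
Hence the canonical sector contains no ground state when $r$ is large. The
theorem says nothing about the typical random lattices sampled in~\cite{CDH}.

\section{Frustrated squares} \label{sec:squares}

We associate with a formula a bipartite graph $\Gamma$ with edge weights
$\omega$. Put $\tau:=n^{-6}$.

A clause $c$ is represented by a copy of $K_{2,4}$ with white vertices $p,p'$ and
black vertices $b_0,b_1,b_2,b_3$. Its edges have weight~1. For $j=1,2,3$, let
$D_{c,j}$ be its cycle $p\,b_j\,p'\,b_0$. A variable $v$ is represented by a cycle
$D_v=a_1a_2a_3a_4$ with $a_1,a_3$ black. If $v$ is the $j$-th variable of $c$, we
add the four \emph{connectors} $pa_1$, $b_ja_2$, $p'a_3$, $b_0a_4$. The connectors
and the edges of $D_v$ have weight $\tau$. The cycles $D_{c,j}$, $D_v$ and these
connectors form a cube, whose four other faces we call \emph{side squares}.

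By a \emph{square} we mean any 4-cycle $C$ of $\Gamma$; its weight $\omega(C)$ is
the product of the weights of its edges. A square contains an even number of
connectors, and a vertex of $D_v$ has at most one neighbor in each clause. It
follows that the squares are the $6n$ squares inside the clauses, of weight~1;
the $12n$ side squares, of weight $\tau^3$; and $O(n)$ further squares, of weight
$\tau^4$. Those of the first two kinds are called \emph{principal}. For a phase
function on $\Gamma$, put
 $$
 \Psi:=\sum\nolimits_{C\text{ principal}}\omega(C)\re\hol(C).
 $$
Let $\Psi^\ast$ be the minimum of $\Psi$, and let $\Psi_0:=-2n-12n\tau^3$ and
$\eta:=1/(7(n+1)^2)$.

\begin{lemma} \label{lm:gap}
If the formula is satisfiable, then $\Psi^\ast=\Psi_0$. Otherwise
$\Psi^\ast>\Psi_0+\tau^3\eta^2/2$.
\end{lemma}

\begin{proof}
Put $x_v:=\hol(D_v)$, $y_{c,j}:=\hol(D_{c,j})$ and $y_{c,0}:=1$. The square
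$p\,b_i\,p'\,b_j$ has holonomy $y_{c,i}\bar y_{c,j}$. Therefore,
 \begin{equation} \label{eq:sos}
 \Psi-\Psi_0=\frac12\sum_c|1+y_{c,1}+y_{c,2}+y_{c,3}|^2
   +\frac{\tau^3}2\sum_{C\text{ side}}|1+\hol(C)|^2 .
 \end{equation}
Also, the holonomies of the four coherently oriented side squares of a cube have
the product $y_{c,j}\bar x_v$.

Given a satisfying set, choose real phases so that $x_v=1$ for its members,
$x_v=-1$ for the other variables, and $y_{c,j}=x_v$ in every cube. Then choose
signs on the connectors of each cube so that three side squares have holonomy
$-1$. The fourth has holonomy $-1$ too, and~\eqref{eq:sos} vanishes.

Conversely, suppose that $\Psi-\Psi_0\le\tau^3\eta^2/2$. Then every modulus
in~\eqref{eq:sos} is at most $\eta$. Hence $|y_{c,j}-x_v|\le4\eta$ in every cube,
and
 \begin{equation} \label{eq:small}
 \Big|1+\sum\nolimits_{v\in c}x_v\Big|\le13\eta<\frac2{(n+1)^2}
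 \qquad\text{for every clause }c.
 \end{equation}
Choose a line through the origin that makes an angle at least
$\varphi:=\pi/(2n+2)$ with each of the $n+1$ unit vectors $1$ and $x_v$. Suppose
that three of the four vectors in~\eqref{eq:small} lie on one side of it. Let
$\alpha,\beta$ be the angles between the middle one and the other two; then
$\alpha+\beta\le\pi-2\varphi$. The projection of the sum of all four vectors to
the middle one is at least
 $$
 \cos\alpha+\cos\beta\ge2\cos^2\frac{\alpha+\beta}2\ge2\sin^2\varphi
 \ge\frac2{(n+1)^2},
 $$
contrary to~\eqref{eq:small}. So each side contains exactly two of the four
vectors. Then the variables $v$ with $x_v$ on the same side as~1 meet every
clause exactly once.
\end{proof}

\begin{lemma} \label{lm:draw}
In polynomial time one can draw $\Gamma$ with straight edges in general position
so that each edge is crossed at most $k_0$ times, where $k_0$ is an absolute
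constant, and no two edges of one principal square cross.
\end{lemma}

\begin{proof}
Take a straight-line plane drawing of the incidence graph on a grid of polynomial
size~\cite{FPP}. Choose orthogonal vectors $\xi,\zeta$ such that no edge is
parallel to $\xi$, $\zeta$ or $\xi\pm\zeta$. Relative to the point of a variable,
place $a_1,a_2,a_3,a_4$ at $\eps\xi,\eps\zeta,-\eps\xi,-\eps\zeta$. Relative to
the point of a clause, place $p,b_j,p',b_0$ at
$\eps\xi,(\eps+j\eps')\zeta,-\eps\xi,-\eps\zeta$, for $j=1,2,3$. Here $\eps$ and
$\eps'/\eps$ are sufficiently small inverse powers of $n$.

Each $K_{2,4}$ and each $D_v$ is drawn without crossings of its own. The four
connectors of a cube are disjoint, since for $\eps'=0$ they lie on distinct
parallel lines. So the principal squares are simple polygons. Two edges can meet
only near a point of the incidence graph at which both have an end, and the
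number of edges with an end near a given point is bounded. A small perturbation
gives general position.
\end{proof}

\section{Removing the crossings} \label{sec:cross}

We now construct a planar graph whose optimal energy determines $\Psi^\ast$. Put
 $$
 k:=2k_0+1,\qquad g:=4k,\qquad \delta:=n^{-g-23}.
 $$
Subdivide every edge $e$ of $\Gamma$ into $k$ edges, obtaining a graph $\Gamma'$.
We do this so that each crossing involves two short edges that take even
positions in their paths and are crossed nowhere else. The crossed edges of
$\Gamma'$ are then pairwise vertex-disjoint. The first edge in the path of $e$
gets the weight $\omega(e)$, and the others get the weight~1. The girth of
$\Gamma'$ is $g$, and its cycles of length $g$ are the subdivided squares. If
edges $ij$ and $i'j'$ cross, we call the four pairs $ii'$, $i'j$, $jj'$, $j'i$
\emph{corners}. A corner is never an edge of $\Gamma'$.

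Define a graph $H$ whose white vertices are all vertices of $\Gamma'$. Each black
vertex $b$ has a parameter $s_b$, and all edges at $b$ have the amplitude
$\sqrt{s_b}$. The black vertices are as follows:
\smallskip

(H1) for each uncrossed edge $ij$ of $\Gamma'$, a vertex adjacent to $i,j$, with
$s_b=\delta\omega(ij)$;

(H2) for each crossing, a \emph{hub} adjacent to the four ends of the crossing
edges, with $s_b=\delta$;

(H3) for each corner, three vertices adjacent to both its members, with
$s_b=\delta$;

(H4) for each white vertex $i$, a pendant vertex whose parameter makes the sum of
$s_b$ over the neighbors of $i$ equal to~1.
\smallskip

The graph $H$ is planar and has bounded degrees. The picture shows it near a
crossing; each black square stands for three vertices of type~(H3), and the
pendant vertices are omitted.

\begin{center}
\unitlength=1mm
\begin{picture}(44,44)
\put(0,22){\line(1,0){9}}\put(11,22){\line(1,0){22}}\put(35,22){\line(1,0){9}}
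\put(22,0){\line(0,1){9}}\put(22,11){\line(0,1){22}}\put(22,35){\line(0,1){9}}
\put(10,10){\line(1,0){11}}\put(23,10){\line(1,0){11}}
\put(10,34){\line(1,0){11}}\put(23,34){\line(1,0){11}}
\put(10,10){\line(0,1){11}}\put(10,23){\line(0,1){11}}
\put(34,10){\line(0,1){11}}\put(34,23){\line(0,1){11}}
\put(10,22){\circle{2}}\put(34,22){\circle{2}}
\put(22,10){\circle{2}}\put(22,34){\circle{2}}
\put(22,22){\circle*{2}}
\put(9,9){\rule{2mm}{2mm}}\put(33,9){\rule{2mm}{2mm}}
\put(9,33){\rule{2mm}{2mm}}\put(33,33){\rule{2mm}{2mm}}
\put(6,24){$i$}\put(36,24){$j$}\put(24,36){$i'$}\put(24,5){$j'$}
\end{picture}
\end{center}

\begin{theorem} \label{tm:cross}
There are a rational constant $\kappa>0$ and a rational number $c_0$, computable
from the formula in polynomial time, such that
 $$
 \Escr_H^\ast=c_0-\kappa\,\delta^g\,\Psi^\ast+O(\delta^gn^{-23}).
 $$
\end{theorem}

\begin{proof}
Consider complex matrices indexed by the vertices of $\Gamma'$. Let $\Ascr$ be the
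space of those supported on the edges of $\Gamma'$, and $\Fscr$ the space of those
supported on the corners (in both orders). For any phase function on $H$,
 $$
 MM^\ast=I+A+F
 $$
with Hermitian $A\in\Ascr$ and $F\in\Fscr$. We have
$A_{ij}\in\delta\omega(ij)\Uset$ for each edge $ij$. Call a Hermitian $A\in\Ascr$
with this property \emph{admissible}; it satisfies $\|A\|=O(\delta\sqrt n)$. Every
admissible $A$ is obtained by a choice of phases at the vertices~(H1) and~(H2).

An entry of $F$ at a corner is $\delta(z_0+z_1+z_2+z_3)$. Here $z_0\in\Uset$ comes
from the hub, and $z_1,z_2,z_3\in\Uset$ come from~(H3) and can be chosen freely,
independently for different corners. So, whatever $A$ is, this entry can be given
any value of modulus at most $2\delta$ if $\Uset=U(1)$. If $\Uset=\{1,-1\}$, it
belongs to $2\delta\Zset$ and can be made zero. Writing $f(X):=\tr\sqrt{I+X}$, we
first maximize $f(A+F)$ for a fixed admissible $A$.
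\smallskip

\noindent\underline{\emph{Case 1}}: $\Uset=\{1,-1\}$. Since $\tr(A+F)=0$ and
$\tr AF=0$, the power series of $f$ gives
 $$
 f(A+F)-f(A)=-\tfrac18\|F\|^2+O(n^{3/2}\delta^3).
 $$
This is negative unless $F=0$. In this case we put $F(A):=0$ for all $A\in\Ascr$.
\smallskip

\noindent\underline{\emph{Case 2}}: $\Uset=U(1)$. Let $\Pi$ be the coordinate
projection to $\Fscr$, and let
 $$
 \rho(X):=2(I+X)^{-1/2}-2I+X=\tfrac34X^2-\cdots.
 $$
This series is majorized by $2(1-s)^{-1/2}-2-s$ with $s=\|X\|$. Hence on the ball
$\|X\|\le1/5$ we have $\|\rho(X)\|\le1/10$, and $\rho$ has Lipschitz constant less
than $1/2$. So for every $A\in\Ascr$ with $\|A\|<1/10$, Hermitian or not, the
equation
 \begin{equation} \label{eq:fixed}
 F=\Pi\rho(A+F)
 \end{equation}
has a unique solution $F(A)$ of norm at most $1/10$. It is the uniform limit of
the iterations starting from $0$. Therefore it is holomorphic in $A$, it commutes
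with conjugation by diagonal unitary matrices, it is Hermitian when $A$ is, and
$\|F(A)\|=O(\|A\|^2)$.

Equation~\eqref{eq:fixed} says that $\Pi(I+A+F)^{-1/2}=0$, i.e., that $F$ is a
stationary point of $F\mapsto f(A+F)$. The function $f$ is concave on the Hermitian
matrices $X$ with $I+X\succeq0$. So, for admissible $A$, the matrix $F(A)$ is a
global maximizer. Its entries are $O(n\delta^2)$, hence less than $2\delta$ in
modulus, and it is realized by some phases.
\smallskip

In both cases $\Escr^\ast_H$ is the maximum of $f(A+F(A))$ over the admissible $A$.
The function
 $$
 \Phi(A):=f(A+F(A))-f(0)
 $$
is holomorphic on the ball $\|A\|<1/10$ in $\Ascr$. It is bounded there by~1,
because $X=A+F(A)$ has zero trace and $|\tr X^j|\le\|X\|^j$ for $j\ge2$. By
Cauchy's estimate, its homogeneous part of degree $j$ is at most $(10\|A\|)^j$ in
modulus. So for admissible $A$ the parts of degree greater than $g$ contribute
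 \begin{equation} \label{eq:tail}
 O(n^{(g+1)/2}\delta^{g+1})=O(\delta^gn^{-23}).
 \end{equation}

Next, $\Phi$ is invariant under conjugation by diagonal unitary matrices. Regard a
monomial in the entries $A_{ij}$ as a multiset of directed edges. If it occurs in
$\Phi$, then the indegree of each vertex equals its outdegree, so the multiset
splits into directed cycles. Since $\Gamma'$ has girth $g$, a monomial of degree at
most $g$ in $\Phi$ is either a product of factors $A_{ij}A_{ji}$ or the product
along an oriented subdivided square.

The monomials of the first kind have the same values for all admissible $A$. Let
$c_0$ be $f(0)$ plus their total contribution. It is computable in polynomial time,
since $g$ is a constant and $g$ iterations of~\eqref{eq:fixed} give the Taylor
polynomial of $F(A)$ of degree $g$.

To find the coefficient of an oriented subdivided square $C$, we may restrict
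$\Phi$ to the matrices supported on the edges of $C$. By Cauchy's estimate, the
coefficient is bounded in terms of $g$. So the nonprincipal squares contribute
$O(n\tau^4\delta^g)=O(\delta^gn^{-23})$ in total. If $C$ is principal, then by
Lemma~\ref{lm:draw} no corner has both its members on $C$. Then $\Pi\rho(A)=0$,
whence $F(A)=0$. The coefficient is therefore the same as in $\binom{1/2}{g}\tr
A^g$, namely $g\binom{1/2}{g}$. It is negative because $g$ is even. Put
$\kappa:=-2g\binom{1/2}{g}$.

Finally, give each edge of $\Gamma$ the phase of the product of the entries of $A$
along its path, taken from the white end to the black end. All phase functions on
$\Gamma$ arise in this way. The two orientations of a principal square $C$
contribute $-\kappa\delta^g\omega(C)\re\hol(C)$. Together with~\eqref{eq:tail}, this
gives
 $$
 f(A+F(A))=c_0-\kappa\delta^g\Psi+O(\delta^gn^{-23})
 $$
uniformly over the admissible $A$. Maximizing over $A$ proves the theorem.
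\end{proof}

\section{Hardness on lattices} \label{sec:main}

It remains to get rid of the amplitudes. We replace each vertex by a large tree,
whose zero mode behaves at low energy as a single weakly coupled site. Simulation
at low energy is a standard idea in Hamiltonian complexity; cf.~\cite{OT}. Here the
separation of scales has to come from the shape of the graph alone.
\medskip

\noindent\textbf{Definition.} A \emph{graph with masses} is a planar bipartite graph
$H$ without isolated vertices in which each vertex $v$ carries a positive integer
$m_v$ and each edge $vv'$ has the amplitude $(m_vm_{v'})^{-1/2}$.

\begin{theorem} \label{tm:lattice}
Fix the square or the hexagonal lattice. Let $H$ be a graph with masses, and let
$q$ be a sufficiently large integer that bounds the masses and the numbers of
vertices and edges of $H$. In time polynomial in $q$ one can construct an induced
subgraph $G$ of the lattice with degrees at most~3, a positive integer $L\le
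q^{O(1)}$ and a rational number $c_1$ such that, with unit amplitudes on $G$,
 $$
 \Big|\Escr_G^\ast-c_1-\frac{\Escr_H^\ast}{L}\Big|\le\frac1{qL}.
 $$
\end{theorem}

We postpone the proof to the Appendix and deduce the main result.

\begin{theorem} \label{tm:main}
Fix $\eps>0$, the group $\Uset$, and the square or the hexagonal lattice. Given an
induced subgraph $G$ of the lattice with $N$ vertices and unit amplitudes, and a
rational number $a$, it is NP-hard to distinguish the case $\Escr_G^\ast\ge a$ from
the case $\Escr_G^\ast\le a-N^{1-\eps}$.
\end{theorem}

\begin{proof}
Given a formula, construct the graph $H$ of Section~\ref{sec:cross}. The gap in
Lemma~\ref{lm:gap} has order $n^{-22}$, which dominates the error in
Theorem~\ref{tm:cross}. So we can compute two thresholds at distance at least
$n^{-O(1)}$ such that $\Escr_H^\ast$ is above the upper one if the formula is
satisfiable, and below the lower one otherwise.

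The parameters $s_b$ take a bounded number of different values. These are rational
numbers with numerators and denominators at most $(\delta\tau)^{-1}$. Let $D$ be the
product of the numerators of these values. Give the white vertices the mass~1 and
each black vertex $b$ the mass $D^2/s_b$. These masses are polynomially bounded
integers, and the corresponding amplitudes are the original ones divided by $D$.
Thus we obtain a graph with masses and two thresholds at a distance
$\gamma\ge n^{-O(1)}$.

Apply Theorem~\ref{tm:lattice} with a polynomially bounded $q\ge4/\gamma$. This
gives an induced subgraph of the lattice with $N_0\le n^{O(1)}$ vertices and two
thresholds at the distance $\gamma':=\gamma/(2L)\ge n^{-O(1)}$. Finally, take $r$
mutually distant copies of this subgraph. Both $\Escr^\ast$ and the thresholds are
multiplied by $r$, and $r\gamma'\ge(rN_0)^{1-\eps}$ holds for
$r=\lceil(N_0/\gamma')^{1/\eps}\rceil$.
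\end{proof}

For an induced subgraph $G=(V,E)$ of the hexagonal lattice, the isotropic
\emph{Kitaev Hamiltonian with vacancies} is
 $$
 \Hscr_G=-\sum\nolimits_{e=ij\in E}\sigma_i^{\alpha(e)}\sigma_j^{\alpha(e)},
 $$
where $\alpha(e)\in\{x,y,z\}$ is the direction of $e$ and the $\sigma_i^\alpha$ are
the Pauli matrices at the site $i$.

\begin{corollary} \label{cor:kitaev}
For every $\eps>0$, it is NP-hard to approximate the least eigenvalue of $\Hscr_G$
within the additive error $|V|^{1-\eps}$.
\end{corollary}

\begin{proof}
We use Kitaev's representation~\cite{kit} by Majorana operators
$b_i^x,b_i^y,b_i^z,c_i$. In it $\Hscr_G$ is the restriction of the operator
$\sum\sqrt{-1}\,\hat u_{ij}c_ic_j$ to the subspace where all
$D_i:=b_i^xb_i^yb_i^zc_i$ equal~1. The sum is over the edges $ij$ with $i$ white,
and the $\hat u_{ij}:=\sqrt{-1}\,b_i^{\alpha(ij)}b_j^{\alpha(ij)}$ are commuting
involutions that commute with all $c_i$. On the whole space the least eigenvalue of
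this operator is $-\Escr_G^\ast$ for $\Uset=\{1,-1\}$.

Conjugation by $\hat u_{ij}$ preserves the operator and changes the signs of $D_i$
and $D_j$ only. Each component of $G$ has a vertex $i$ at which some direction
$\alpha$ is missing, and conjugation by $b_i^\alpha$ preserves the operator and
changes the sign of $D_i$ only. So the spectrum is the same on all joint eigenspaces
of the $D_i$. Hence the least eigenvalue of $\Hscr_G$ is $-\Escr_G^\ast$, and
Theorem~\ref{tm:main}, with $\eps/2$ in place of $\eps$, applies.
\end{proof}

\section{Concluding remarks} \label{sec:concl}

\subsection{An open question.}
The graphs in Theorem~\ref{tm:main} have large holes, and those in
Theorem~\ref{tm:cubic} have long faces. We do not know whether the canonical flux is
optimal for every piece of the square or hexagonal lattice without holes, with unit
amplitudes and free boundary. Our arguments do not decide this even for rectangles.

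\subsection{Sharpness of the error.}
Unless ${\rm P}={\rm NP}$, the error $N^{1-\eps}$ in Theorem~\ref{tm:main} cannot be
replaced by $\eps N$. Indeed, $\Escr_G(u)$ is the trace norm of $M$, so deleting an
edge changes it by at most~1. A suitably shifted partition of the lattice into boxes
of side $O(1/\eps)$ cuts at most $\eps N/2$ edges of $G$. Each box has a bounded
number of edges, and its phases can be optimized to any fixed accuracy by exhaustive
search. This finds a phase function within $\eps N$ of the optimum in polynomial
time. The argument is the usual one for planar systems; cf.~\cite{BBT}.

\appendix

\section{Appendix: Proof of Theorem~\ref{tm:lattice}} \label{sec:app}

We use the parameters
 $$
 h:=q^7,\qquad \ell:=h^{10},\qquad L:=3q\ell^2,\qquad x_0:=h^{-14}.
 $$
After constructing $G$, we split the integral~\eqref{eq:integral} at $x_0$. The part
above $x_0$ turns out to be almost independent of the phases, and the part below
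$x_0$ reproduces $\Escr_H/L$.

\subsection{The graph.}
A \emph{tooth} is a path with an even number of vertices, at least $2\ell$, whose only
connection with the rest of the graph is an edge from one of its ends to a further
vertex, called its \emph{root}. We construct $G$ with the following properties.
\smallskip

(T1) $G$ consists of disjoint trees $\Theta_v$, one for each vertex $v$ of $H$, and of
one edge between $\Theta_v$ and $\Theta_{v'}$ for each edge $vv'$ of $H$. The ends of
the latter edges are all distinct; we call them \emph{ports}.

(T2) Call a vertex of $\Theta_v$ \emph{main} if it has the color of $v$. The ports are
main, and every vertex that is not main has degree~2. The tree $\Theta_v$ has exactly
$Lm_v$ main vertices, and its diameter is at most $R=O(q^4\ell)$.

(T3) Every cycle of $G$ has a subpath that lies in one tree and contains $\ell$ main
vertices that are roots of teeth.
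\smallskip

Start with a visibility representation of $H$ on a grid of size $O(q)\times
O(q)$~\cite{TT}. In it the vertices are disjoint horizontal \emph{bars}, and each edge
is a vertical segment that joins the bars of its ends and meets no other bar. Multiply
the abscissas by $3q$, extend each bar by $q$ to the right, and shift the $j$-th
vertical segment by $j$. Now the vertical segments have distinct abscissas. Shorten
each bar to the span of its attachment points.

Scale the picture by $\Lambda:=12q^2\ell$ and raise the bars of the black vertices
by~1. Color a point of $\Zset^2$ white if the sum of its coordinates is even. Then the
attachment points on each bar have the color of that bar. Near the middle of each
vertical segment choose a lattice edge whose white end is the nearer one to the white
bar; its ends are the ports. On each half of the segment, away from its ends, choose
$\ell$ points of the color of the adjoining bar, and attach to each of them a horizontal
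path with $\Lambda/2$ vertices going to the right. We obtain an induced subgraph of
$\Zset^2$ with degrees at most~3. The tree $\Theta_v$ consists of the bar of $v$, the
adjoining halves and their teeth.

For the hexagonal lattice, realize it as the brick wall on $\Zset^2$ and partition it
into square blocks of a sufficiently large fixed even size. Choose one edge across the
middle of each side of a block. Given at most three sides of a block and a color, one
can join a vertex of that color to the chosen edges on these sides by an induced
subdivided star that has no other neighbors outside the block. Replace each vertex of
the graph above by such a star in the corresponding block, with the center of the same
color. This gives an induced subgraph of the brick wall that is a subdivision of the
previous graph, each edge being replaced by a path of bounded odd length. In the path
that replaces an edge between two ports, take the first edge as the new such edge.

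For either lattice it remains to adjust the numbers of main vertices. The teeth of
$\Theta_v$ contain at least $\ell\Lambda/4=qL\ge Lm_v$ of them. If all teeth were
shortened to $2\ell$ vertices, then $\Theta_v$ would have at most
$q\ell^2+O(q^5\ell)\le L$ main vertices. So, deleting two vertices at a time from the
ends of teeth, we can reach exactly $Lm_v$. Now (T1)--(T3) hold.

Any two phase functions on a tree are gauge equivalent. Hence we may assume that the
two edges at each vertex that is not main have fixed phases $1$ and $-1$. The remaining
phases $u$ are indexed by the edges of $H$, and we regard $u$ as a phase function on
both graphs. Let $\mathbf 1$ denote the one with all these phases equal to~1.

\subsection{Large values of $x$.}
Here the teeth suppress all cycles in the expansion~\eqref{eq:expand}.

\begin{lemma} \label{lm:large}
$\displaystyle\int_{x_0}^\infty\big|\log(Z_u/Z_{\mathbf 1})\big|\,dx
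=O\big(4^q(8/9)^h\big)$, where $Z_u$ and $Z_{\mathbf 1}$ refer to $G$.
\end{lemma}

\begin{proof}
Fix $x\ge x_0$ and write $\mu$ for $\mu_w$ with $w\equiv x$. Let $x=2\sinh\theta$, so
that $\theta\ge x_0/4$. The values $\mu_j$ of $\mu$ on paths with $j$ vertices satisfy
$\mu_{j+1}=x\mu_j+\mu_{j-1}$. Therefore, for $j\ge\ell$,
 \begin{equation} \label{eq:root}
 \frac{\mu_{2j+1}}{\mu_{2j}}=\frac{\sinh((2j+2)\theta)}{\cosh((2j+1)\theta)}
 \ge\tanh(\ell x_0/2)\ge\frac{\ell x_0}4 .
 \end{equation}

For a cycle $C$, let $C^+$ be $C$ together with $\ell$ teeth as in~(T3). Then
$\mu(C^+)$ equals $\mu_w(C)$ times the product of the values of $\mu$ on these teeth.
Here $w$ is the ratio~\eqref{eq:root} at the root of a tooth with $2j$ vertices, and
$w=x$ at the other vertices of $C$.

Orient $C$ and cut it into $h+1$ nonempty paths with even numbers of vertices so that
each of the first $h$ paths starts at a root and contains $h^9$ roots. Such a path has
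a perfect matching. Also, for each root $y$ and each root $y'$ equal to or following
$y$, it has a matching that misses exactly $y$ and the successor of $y'$. So the value
of $\mu_w$ on this path is at least
 $$
 1+\frac{h^{18}}2\cdot\frac{\ell x_0}4\cdot x_0=\frac98 .
 $$
Its value on the last path is at least $1+x^2$. Thus $\mu_w(C)\ge(9/8)^h(1+x^2)$.

Let $\Cscr$ be a nonempty set of disjoint cycles, and let $S$ be the union of the
disjoint graphs $C^+$ for $C\in\Cscr$. We have $\mu(G)\ge\mu(G-S)\prod\mu(C^+)$, and
$G-\Cscr$ is the disjoint union of $G-S$ and the chosen teeth. Hence
 $$
 \frac{\mu(G-\Cscr)}{\mu(G)}\le\prod_{C\in\Cscr}\frac1{\mu_w(C)}
 \le\frac{(8/9)^h}{1+x^2}.
 $$
The set $\Cscr$ is determined by the edges between trees that it uses. So there are at
most $2^q$ such sets, each with at most $q$ cycles. By~\eqref{eq:expand},
 $$
 \Big|\frac{\det(xI+K)}{\mu(G)}-1\Big|\le\frac{4^q(8/9)^h}{1+x^2}
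 $$
for every phase function. Applying this to $u$ and $\mathbf 1$ and integrating, we
obtain the lemma.
\end{proof}

\subsection{Small values of $x$.}
Write the matrix $K$ of $G$ as $K_0+K_1$, where $K_0$ comes from the trees and $K_1$
from the edges between them. The number $Z^0(x):=\det(I+K_0/x)$ does not depend on $u$.
Let $Z_u^H$ be the function in~\eqref{eq:integral} for the graph $H$ with its
amplitudes.

\begin{lemma} \label{lm:small}
For all $x>0$,
 $$
 0\le\log\frac{Z_u(x)}{Z^0(x)\,Z_u^H(Lx)}\le q^2\Big(\frac{2R}L+x^2R^2\Big).
 $$
\end{lemma}

\begin{proof}
By our choice of gauge, the block of $M_G$ belonging to $\Theta_v$ is, up to
transposition, an incidence matrix of the tree on the main vertices obtained by
suppressing the other vertices. Let $\Delta_v$ be the Laplacian of that tree. The block
of $(xI+K_0)^{-1}$ on the main vertices of $\Theta_v$ is
 \begin{equation} \label{eq:green}
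 x(x^2I+\Delta_v)^{-1}=\frac{J}{xLm_v}+B_v,\qquad 0\preceq B_v\preceq x\Delta_v^+,
 \end{equation}
where $J$ is the all-ones matrix and $\Delta_v^+$ is the pseudoinverse. For coordinate
vectors $e_i,e_j$, the value of the quadratic form $\Delta_v^+$ at $e_i-e_j$ is the
effective resistance between $i$ and $j$, which is at most $R$. Its value at the average
of these vectors over $j$ is $(\Delta_v^+)_{ii}$. By convexity, $(\Delta_v^+)_{ii}\le R$.

Index both the white and the black ports by the edges of $H$. Let $P$ and $Q$ be the
blocks of $(xI+K_0)^{-1}$ on the white and on the black ports, and let $U:=\diag(u_e)$.
Ports of different colors lie in different trees, and $K_1$ is supported on the ports.
Therefore,
 $$
 Z_u/Z^0=\det\big(I+(xI+K_0)^{-1}K_1\big)=\det(I+PUQU^\ast).
 $$
The two terms in~\eqref{eq:green} give decompositions $P=P_0+P_1$ and $Q=Q_0+Q_1$ into
positive semidefinite matrices with
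 $$
 \tr P_0,\ \tr Q_0\le\frac q{xL},\qquad \tr P_1,\ \tr Q_1\le qxR .
 $$
Moreover, $P_0=SS^\top/(xL)$ and $Q_0=S'S'^\top/(xL)$. Here $S$ has the entry $m_v^{-1/2}$
at $(e,v)$ if $v$ is the white end of $e$, and zeros elsewhere, and $S'$ is defined in
the same way for the black ends. Since $S^\top US'=M_H(u)$, we get
 $$
 \det(I+P_0UQ_0U^\ast)=Z_u^H(Lx).
 $$

For positive semidefinite $X,Y,W$, the monotonicity and concavity of $\log\det$ give
 $$
 0\le\log\det(I+(X+Y)W)-\log\det(I+XW)\le\tr YW\le\tr Y\,\tr W .
 $$
Use this once to replace $P$ by $P_0$ and once to replace $Q$ by $Q_0$. The logarithm in
the lemma then lies between $0$ and $\tr P_1\tr Q+\tr P_0\tr Q_1$, which gives the
required bound.
\end{proof}

\subsection{Completion of the proof.}
The integral of the bound in Lemma~\ref{lm:small} over $(0,x_0)$ is
 $$
 \frac1L\,O\big(q^2Rx_0+q^2LR^2x_0^3\big)=\frac1L\,O\big(q^6h^{-4}+q^{11}h^{-2}\big)
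 =O\Big(\frac1{q^3L}\Big).
 $$
By~\eqref{eq:integral}, $\int_0^\infty\log Z_u^H(Lx)\,dx=\pi\Escr_H(u)/L$. Since
$\|M_H\|^2\le q$, the part of this integral above $x_0$ is at most
$q/(L^2x_0)\le h^{-6}/L$. Combining these estimates with Lemma~\ref{lm:large}, we obtain
 $$
 \Escr_G(u)-\Escr_G(\mathbf 1)=\frac{\Escr_H(u)-\Escr_H(\mathbf 1)}L
 +O\Big(\frac1{q^3L}\Big)
 $$
uniformly in $u$. Let $c_1$ be a rational number within $1/(2qL)$ of
$\Escr_G(\mathbf 1)-\Escr_H(\mathbf 1)/L$. It can be found in polynomial time by
approximating the singular values of two explicit matrices. Maximizing over $u$ yields
Theorem~\ref{tm:lattice}. \hfill\rule{1mm}{3mm}

\end{document}
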